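\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}

\begin{document}
\title{Stiffness and Crossover Exponents of the Dilute Edwards-Anderson Spin Glass in $d=6-\epsilon$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the domain-wall stiffness exponent $y_P$ and the thermal-percolative crossover exponent $\phi=-\nu y_P$ of the Ising spin glass with continuous bonds at its percolation threshold, to second order in $\epsilon=6-d$. Each Feynman diagram of the replica field theory is itself a small spin glass, and we solve the required ones exactly. The result is $\phi=1+\epsilon/42+(21\pi^2-100)\epsilon^2/42^3+O(\epsilon^3)$. It coincides with the exponent of the random resistor network at one loop and exceeds it by $(3\pi^2-28)\epsilon^2/10584$ at two loops. The two problems thus belong to different universality classes with nearly equal exponents. This accounts for the simulated values in $d=2,\ldots,6$, gives sharper estimates in $d=4$ and $5$, and ties the shape of the phase boundary in $d=3$ to the conductivity exponent of percolation.
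\end{abstract}

\section{Introduction}

An expansion about the upper critical dimension needs a fixed point that is simple enough to perturb around. The low-temperature phase of a spin glass does not offer one~\cite{DKT}, and what we know about its exponents in finite dimensions comes mostly from ground-state simulations, such as those collected by Boettcher~\cite{B24}. One point on the border of that phase is more accessible. In a diluted lattice, the transition line ends at $T=0$ on the percolation threshold $p_c$. There, frustration lives only on the loops of the critical cluster, and large loops become rare as $d\to6$. We use this to calculate the exponents of that point analytically.

We consider the Edwards-Anderson model (EA)~\cite{EA},
\begin{equation}
H=-\sum_{\langle x,x'\rangle}J_{xx'}\,\sigma_x\sigma_{x'},\qquad \sigma_x=\pm1,
\end{equation}
on a hypercubic lattice whose bonds are present with probability $p$. Present bonds have a symmetric, bounded and continuous density ${\cal P}(J)$ with ${\cal P}(0)>0$, such as a Gaussian. Any two sites define an effective coupling $K$ through $\langle\sigma_x\sigma_{x'}\rangle=\tanh\beta K$. At $T=0$, $2|K|$ is the energy of the cheapest domain wall that separates them. For sites on the same cluster at $p_c$, and for the phase boundary nearby,
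\begin{equation}
|K|\sim|x-x'|^{y_P},\qquad T_c(p)\sim(p-p_c)^{\phi},\qquad\phi=-\nu y_P ,
\label{eq:def}
\end{equation}
where $\nu$ is the correlation-length exponent of percolation. As usual in zero-temperature scaling, we identify $y_P$ with the exponent measured by reversing boundary conditions.

The exponent $\phi$ was introduced for spin glasses by Banavar, Bray and Feng~\cite{BBF,BF}. It was measured in $d=2,\ldots,7$ by Boettcher and Marchetti~\cite{BM}, and their $\phi=1.127(5)$ in $d=3$ is the experimental prediction of Ref.~\cite{B24}. The analogous exponent is $1$ for dilute Ising ferromagnets~\cite{Coniglio}. For the random resistor network it is~\cite{HKL,LW,SJO}
\begin{equation}
\phi_R=1+\frac{\epsilon}{42}+\frac{4\epsilon^2}{3087}+O(\epsilon^3),
\label{eq:phiR}
\end{equation}
where the resistance between connected sites grows as $|x-x'|^{\phi_R/\nu}$. The dilute $\pm J$ spin glass has been studied by field theory and series~\cite{GS,Klein}, but it is a different problem, because its bonds can cancel exactly and its threshold lies above $p_c$. We know of no earlier $\epsilon$-expansion for continuous bonds. We find
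\begin{eqnarray}
\phi&=&1+\frac{\epsilon}{42}+\frac{21\pi^2-100}{74088}\,\epsilon^2+O(\epsilon^3),\label{eq:phi}\\
y_P&=&-2+\frac{4\epsilon}{21}+\frac{1616-21\pi^2}{37044}\,\epsilon^2+O(\epsilon^3).\label{eq:yP}
\end{eqnarray}

Our strategy is taken from Stenull, Janssen and Oerding~\cite{SJO,JS}, who read the Feynman diagrams of the resistor problem as resistor networks. We show that the diagrams of EA can be read as spin glasses. It then suffices to calculate the \emph{difference} between the two problems, which reduces to one exactly solvable network (Appendix A) and one convergent integral (Appendix B). These two calculations are exact. The passage to Eqs.~(\ref{eq:phi}) and (\ref{eq:yP}) uses the replica limit and the perturbative renormalization group, so the exponents have the same status as Eq.~(\ref{eq:phiR}) and are not mathematical theorems.

\section{Spin Glasses on Feynman Diagrams}

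We first derive the field theory, following the treatment of dilute systems in Refs.~\cite{Stephen,HL,VB}. Introduce $n$ replicas and, for each subset $A\subset\{1,\ldots,n\}$, the variable $\psi_A(x)=\prod_{\alpha\in A}\sigma_x^\alpha$. Each lattice edge contributes the factor $1-p+p\,\overline{\exp(\beta J\sum_\alpha\sigma^\alpha_x\sigma^\alpha_{x'})}$ to $\overline{Z^n}$, where the overbar is the disorder average. Expanding the logarithm of this factor in $v=p/(1-p)$ gives, for $n\to0$, the interaction $\sum_{A\ne\emptyset}B_{|A|}\psi_A(x)\psi_A(x')$ with
\begin{equation}
B_k=\sum_{l\ge1}\frac{(-1)^{l+1}v^l}{l}\;\overline{\tanh^k\beta(J_1+\cdots+J_l)} .
\end{equation}
By symmetry, $B_k=0$ for odd $k$. For even $k$, any random coupling $K$ for which $|K|$ has density $\rho$ at the origin satisfies
\begin{equation}
\overline{\tanh^k\beta K}=1-\rho\,T h_k+o(T),\qquad
h_k=\int_0^\infty(1-\tanh^kX)\,dX=1+\frac13+\cdots+\frac1{k-1}.
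\label{eq:hk}
\end{equation}
Hence $B_k=-\ln(1-p)-{\rm const}\times Th_k+o(T)$. All even modes become critical together at $T=0$, and temperature splits them in proportion to $h_k$. A Hubbard-Stratonovich transformation, with $\psi_A\psi_B=\psi_{A\triangle B}$ for the symmetric difference $A\triangle B$, leads to
\begin{equation}
{\cal H}=\int d^dx\left[\frac12\sum_A\varphi_A\left(-\nabla^2+\tau+wTh_{|A|}\right)\varphi_A-\frac g6\sum_{A,B}\varphi_A\varphi_B\varphi_{A\triangle B}\right].
\label{eq:LGW}
\end{equation}
Here $\tau$ measures $p_c-p$, $w$ is a positive constant, and fields exist only for non-empty sets of even size. The omitted terms are irrelevant near $d=6$ by power counting. The exponent $\phi/\nu$ is the scaling dimension of $wT$.

To evaluate diagrams, we represent each propagator as a chain of bonds. Let the magnitudes $X_j$ of these bonds form a Poisson process of intensity $ws$ on $(0,\infty)$, and let $t_s=\pm\prod_j\tanh\beta X_j$ with a random sign. Then $\overline{t_s^k}=e^{-swTh_k}$ for even $k$ and $\overline{t_s^k}=0$ for odd $k$. For every subset $A$, the propagator is therefore
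\begin{equation}
G_A(q)=\int_0^\infty ds\;e^{-s(q^2+\tau)}\left[\,\overline{t_s^{|A|}}-\delta_{A,\emptyset}\right].
\label{eq:prop}
\end{equation}
As in Ref.~\cite{SJO}, we call the first term conducting. The second term, which acts as a missing bond, is insulating.

Consider a self-energy diagram with external index $A$, $|A|=k$, and choose a subset $C$ of its lines to be conducting. For each replica $\alpha$, the lines whose index contains $\alpha$ form a subgraph of $C$. It has even degree at every vertex, except at the two external vertices if $\alpha\in A$. The sum of $\prod t_{s_i}$ over these subgraphs is the high-temperature series of the Ising model on $C$. It equals the normalized partition function $Z_C$ for $\alpha\notin A$, and $Z_C\langle\sigma\sigma'\rangle_C$ for $\alpha\in A$, where $\sigma,\sigma'$ are the spins at the external vertices. The sum over all internal indices is thus $\overline{Z_C^n\langle\sigma\sigma'\rangle_C^k}$. For $n\to0$, the Schwinger integrand of the ordinary $\varphi^3$ diagram gets multiplied by
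\begin{equation}
\sum_C(-1)^{\#\,{\rm insulating\ lines}}\;\overline{\langle\sigma\sigma'\rangle_C^{\,k}} .
\label{eq:rule}
\end{equation}

Only now do we let $T\to0$. Each chain then acts as a single bond, its weakest link, whose magnitude is exponentially distributed with rate $ws_i$. If $C$ does not connect the external vertices, its term vanishes. Otherwise, Eq.~(\ref{eq:hk}) gives
\begin{equation}
\overline{\langle\sigma\sigma'\rangle_C^{\,k}}=1-wTh_k\,\rho_C(s)+o(T).
\label{eq:lowT}
\end{equation}
Here $\rho_C(s)$ is the density of $|K|$ at the origin, at $T=0$, for the network $C$ with independent bonds of density $\frac12s_ie^{-s_i|J|}$. Thermal corrections to $K$ do not enter at this order. They require a third configuration within an energy $O(T)$ of the two competing ones, which costs another factor of $T$.

Three consequences follow. First, at $T=0$ each term only records whether the external vertices are connected. This also holds for three-point diagrams, whose weight $\overline{\langle\sigma\sigma'\rangle^{k_1}\langle\sigma'\sigma''\rangle^{k_2}\langle\sigma''\sigma\rangle^{k_3}}$ has exponents of equal parity and equals one in a unique ground state. The fixed point and the exponents $\eta$ and $\nu$ are therefore those of percolation. Second, the term of order $T$ is proportional to $h_k$ in every diagram, so that one factor $Z_w$ renormalizes $w$ for all $k$. Third, Eq.~(\ref{eq:lowT}) has the same form as the rule for the resistor network (Eq.~(3.6) of Ref.~\cite{JS}). In that rule, $\rho_C(s)$ is replaced by the resistance $R_C(s)$ of the network with bond resistances $s_i$.

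\section{Percolative Stiffness Exponents}

We now compare $\rho$ with $R$. Two networks in series have $|K|=\min(|K_1|,|K_2|)$, so their densities at the origin add. Two exponential bonds in parallel have $K=J_1+J_2$, which vanishes when the signs are opposite and the magnitudes equal. Thus,
\begin{equation}
\rho_{\rm series}=\rho_1+\rho_2,\qquad
\rho_{\rm parallel}=\int_0^\infty s_1e^{-s_1X}\,s_2e^{-s_2X}\,dX=\frac{s_1s_2}{s_1+s_2}.
\end{equation}
These are the rules for resistors. A chain of exponential bonds is again exponential, and dangling parts affect neither quantity. Hence $\rho_C=R_C$ \emph{for every network with at most one loop}. The sum $J_1+J_2$ is no longer exponential, however, so the argument stops there.

At one loop, write the two Schwinger parameters as $S\xi$ and $S(1-\xi)$. Eqs.~(\ref{eq:rule}) and (\ref{eq:lowT}) give the self-energy
\begin{equation}
\Sigma_1=\frac{g^2}{2(4\pi)^{d/2}}\int_0^\infty\! dS\,S^{1-d/2}\int_0^1\! d\xi\;e^{-S\tau-S\xi(1-\xi)q^2}\Big\{-1+wTh_kS\,[1-\xi(1-\xi)]\Big\}.
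\end{equation}
With $u=g^2\mu^{-\epsilon}/(4\pi)^3$ at the momentum scale $\mu$, the poles of $\Gamma_2=G^{-1}-\Sigma$ are
\begin{equation}
\Gamma_2=q^2\Big(1-\frac{u}{6\epsilon}\Big)+\tau\Big(1-\frac u\epsilon\Big)+wTh_k\Big(1-\frac{5u}{6\epsilon}\Big).
\end{equation}
The triangle diagram has weight $1-3=-2$ and gives $\Gamma_3=g(1-2u/\epsilon)$. The flow is $\mu\,du/d\mu=-\epsilon u+\frac72u^2$, with the fixed point $u^*=2\epsilon/7+O(\epsilon^2)$. In minimal subtraction~\cite{JS},
\begin{equation}
\frac\phi\nu=2-\eta-u\,\frac{\partial Z_w^{(1)}}{\partial u}\bigg|_{u^*},
\label{eq:MS}
\end{equation}
where $Z_w^{(1)}$ is the residue of the simple pole of $Z_w=1+5u/(6\epsilon)+\cdots$. To this order, $\eta=-u^*/6$, $1/\nu=2-5u^*/6$ and $\phi/\nu=2-2u^*/3$. This yields $\phi=1+\epsilon/42$.

At two loops there are two diagrams, each with five lines and symmetry factor $\frac12$. One is the Wheatstone bridge. The other is the one-loop diagram with a second loop nested into one of its lines. An insulating line leaves at most one loop, so the spin glass differs from the resistor network only when all five lines are conducting.

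In both diagrams, the lines form three branches of lengths $\ell_1,\ell_2,\ell_3$ (sums of the $s_i$) between two junctions. The external vertices lie on different branches in the bridge, and on the same branch in the nested diagram. Let $\alpha$ and $\alpha'$ be their fractional positions along their branches, measured from the same junction. In Appendix A we show that, in both cases,
\begin{equation}
\rho-R=(\alpha-\alpha')^2\,\frac{(\ell_1\ell_2\ell_3)^2}{U\,\Pi}\;\ge0,
\label{eq:theta}
\end{equation}
where $U=\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3$ and $\Pi=(\ell_1+\ell_2)(\ell_1+\ell_3)(\ell_2+\ell_3)$.

At $q=0$, the momentum integrals of either diagram give $(4\pi)^{-d}U^{-d/2}$. The difference of the two theories at order $u^2$ is therefore
\begin{equation}
\delta\Gamma_2=wTh_k\,\frac{g^4}{2(4\pi)^d}\sum_{\rm diagrams}\int d^5s\;e^{-\tau\sum_is_i}\,\frac{\rho-R}{U^{d/2}}
=wTh_k\,\frac{u^2I}{2\epsilon}+O(\epsilon^0).
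\label{eq:dGamma}
\end{equation}
The pole comes from the integral over the overall scale of the $s_i$, which is $\Gamma(\epsilon)\tau^{-\epsilon}$. The remaining integral converges in $d=6$, as it must when the one-loop counterterms agree. Appendix B gives
\begin{equation}
I=\sum_{\rm diagrams}\int d^5s\;\delta\Big(1-\sum_is_i\Big)\frac{\rho-R}{U^3}=\frac{3\pi^2-28}{432}.
\label{eq:I}
\end{equation}
The pole in Eq.~(\ref{eq:dGamma}) is cancelled by $\delta Z_w=-u^2I/(2\epsilon)$. By Eq.~(\ref{eq:MS}), the scaling dimension shifts by $(u^*)^2I$:
\begin{equation}
-y_P=\frac{\phi_R}{\nu}+\frac{3\pi^2-28}{5292}\,\epsilon^2+O(\epsilon^3).
\label{eq:diff}
\end{equation}
The coefficient is positive and very small, about $3.04\times10^{-4}$. Inserting Eq.~(\ref{eq:phiR}) and the percolation exponent $\nu=\frac12+\frac{5}{84}\epsilon+\frac{589}{37044}\epsilon^2+O(\epsilon^3)$~\cite{Bonfim} gives Eq.~(\ref{eq:yP}). If the finite-size correction exponent at $p_c$ obeys the conjectured relation $\omega=1-y_P/d$~\cite{BKM,B24}, then Eq.~(\ref{eq:yP}) also determines it to second order, beginning with $\omega=\frac43+\frac{\epsilon}{42}$.

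\section{Thermal-Percolative Crossover Exponents}

The renormalization group implies the scaling form
\begin{equation}
\overline{\langle\sigma_0\sigma_x\rangle^k}=|x|^{2-d-\eta}\,f_k\!\left(\tau|x|^{1/\nu},\,T|x|^{\phi/\nu}\right)
\end{equation}
for even $k$. A transition line that ends at $(p_c,0)$ must follow a constant ratio $T/|\tau|^\phi$, which is the scaling in Eq.~(\ref{eq:def}). Multiplying Eq.~(\ref{eq:diff}) by $\nu$, we get
\begin{equation}
\phi=\phi_R+\frac{3\pi^2-28}{10584}\,\epsilon^2+O(\epsilon^3),
\end{equation}
which is Eq.~(\ref{eq:phi}).

Two elementary bounds provide a check. Take a path of $m$ bonds between the sites. The lowest configurations with $\sigma_x\sigma_{x'}=+1$ and $-1$ differ on some bond $b$ of this path, and one of them is the ground state. The effective coupling across that bond, essentially its ``flexibility''~\cite{NS}, thus obeys $|K_b|\le|K|$. Since $K_b-J_b$ does not depend on $J_b$, a union bound over the path gives ${\rm Prob}(|K|\le E)\le2Em\sup{\cal P}$. The shortest path has $m\sim|x-x'|^{d_{\rm min}}$, so $-y_P\le d_{\rm min}$. Conversely, $|K|$ cannot exceed the weakest of the $\sim|x-x'|^{1/\nu}$ singly connected bonds~\cite{Coniglio}. With $d_{\rm min}=2-\epsilon/6+O(\epsilon^2)$~\cite{JS}, we obtain
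\begin{equation}
1\le\phi\le\nu d_{\rm min}=1+\frac{\epsilon}{28}+O(\epsilon^2).
\end{equation}
Eq.~(\ref{eq:phi}) lies strictly inside this window.

At $d=6$, the coupling decays as $u\simeq2/(7\ln L)$ at the length scale $L$. The one-loop flow then multiplies $wT$ by $L^2(\ln L)^{-4/21}$ and $\tau$ by $L^2(\ln L)^{-5/21}$, so that
\begin{equation}
|K|\sim L^{-2}(\ln L)^{4/21},\qquad T_c\sim(p-p_c)\,|\ln(p-p_c)|^{-1/21}.
\end{equation}
For $d>6$, the Gaussian fixed point is stable and returns the mean-field value $\phi=1$ of Viana and Bray~\cite{VB}, rather than the value $d/6$ tentatively suggested in Ref.~\cite{B24}.

\begin{table}[t]
\caption{\label{tab}Crossover exponent $\phi$. The estimates for $d=2,3$ combine Eq.~(\ref{eq:diff}) with published conductivity exponents. Those for $d=4,5$ interpolate between $d=3$ and Eq.~(\ref{eq:phi}). None uses spin glass data. Their errors include a judgment of the truncation error, as described in the text. In $d=2$ there is no transition line, and $\phi$ stands for $-\nu y_P$.}
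\vspace{0.2cm}
\centering
\begin{tabular}{|c||c|c||c|}
\hline
$d$ & Eq.~(\ref{eq:phi}), truncated & estimate & simulations~\cite{B24,BM}\\
\hline\hline
2 & 1.118 & 1.317(7) & 1.323(4)\\
3 & 1.084 & 1.124(4) & 1.127(5)\\
4 & 1.053 & 1.065(12) & 1.1(1)\\
5 & 1.025 & 1.027(2) & 1.05(2)\\
6 & 1 & 1 & 1.00(2)\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab} compares these results with simulations. The truncated series is too low in $d=2$ and $3$, just as it is for the resistor network. In these dimensions it is better to expand only the small difference in Eq.~(\ref{eq:diff}) and to take $\phi_R/\nu=t/\nu-(d-2)$ from measurements of the conductivity exponent $t$. We assign the difference an uncertainty equal to its own size.

In $d=3$, the measured $t/\nu=2.283(3)$~\cite{KL} gives
\begin{equation}
-y_P=1.283(3)+0.003(3)=1.286(4),
\end{equation}
while the spin glass simulations find $1.289(6)$. With the value $\nu=0.87436(46)$ used in Ref.~\cite{B24}, this is $\phi=1.124(4)$. In $d=2$, $t/\nu=0.9826(8)$~\cite{Grassberger} gives $-y_P=0.9875(50)$, against a simulated $0.992(3)$. The simulated value exceeds $\phi_R/\nu$ there by about three standard errors, with the sign that Eq.~(\ref{eq:diff}) predicts. For $d=4$ and $5$, we add to Eq.~(\ref{eq:phi}) a cubic term fixed by the estimate in $d=3$, and we quote the size of that term as the error. These two estimates agree with the simulations, and their quoted errors are about ten times smaller.

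For experiments, the result takes a simple form. In three dimensions, we estimate $\phi=t-\nu+0.002(2)$. Close to threshold, the glass temperature should therefore follow the product of the conductivity and the correlation length of the same diluted network, up to a power far too small to resolve.

\section{Conclusions}

We have obtained the exponents of the dilute spin glass at its percolation threshold in closed form through two loops. Frustration creates weak links by cancellation around loops, and for a single loop it does so at exactly the rate set by Kirchhoff's rules. The first deviation needs two interlocking loops. This explains why the spin glass exponents are so close to those of the resistor network, and it shows that they differ. The calculation does not reach the stiffness exponent $y$ inside the ordered phase, $p>p_c$, which is governed by another fixed point.

Eq.~(\ref{eq:theta}) suggests that $\rho\ge R$ on every network with exponential bonds. We have shown this only for the networks that occur up to two loops. A general proof would make the resistance exponent a lower bound for $-y_P$ in every dimension, and the data in $d=2$ and $3$ indicate that this bound would be accurate to about one percent.

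\newpage
\appendix
\part*{Supplementary Material}

\section*{Appendix A: The Spin Glass on a Wheatstone Bridge}

Let the terminals be $x,x'$ and the junctions $i,j$. Number the bonds
\[
1=xi,\qquad2=xj,\qquad3=x'i,\qquad4=x'j,\qquad5=ij .
\]
Their signs are random, and their magnitudes $X_1,\ldots,X_5$ are independent and exponential with rates $s_1,\ldots,s_5$. Put
\[
\ell_1=s_1+s_2,\qquad\ell_2=s_3+s_4,\qquad\ell_3=s_5,\qquad Q=(s_1+s_3)(s_2+s_4).
\]
The energy of a configuration is a constant plus twice the total magnitude of its violated bonds. So $K$ is the difference between the smallest such totals for the two signs of $\sigma_x\sigma_{x'}$, and $K=0$ requires a tie between them. A set of violated bonds that strictly contains another admissible set cannot take part in such a tie.

The triangles $\{1,2,5\}$ and $\{3,4,5\}$ are frustrated independently with probability $\frac12$. In each of the four cases we compute $D=\overline{\delta(K)}$. The density of $|K|$ at the origin is then $\rho=2\times\frac14\sum D$.

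\textit{Case I: no triangle is frustrated.} The ground state violates no bond, and every wall contains at least two bonds. Hence $D_{\rm I}=0$.

\textit{Case II: only $\{1,2,5\}$ is frustrated.} The competing sets are $\{1\},\{3,5\}$ for one sign and $\{2\},\{4,5\}$ for the other. There are four ways to tie, each giving an elementary exponential integral:
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
tie & conditions & contribution $\times(\ell_1+\ell_2)(\ell_1+\ell_3)$\\
\hline
$X_1=X_2$ & $X_1<X_5+\min(X_3,X_4)$ & $s_1s_2(\ell_1+\ell_2+\ell_3)$\\
$X_3=X_4$ & $X_3+X_5<\min(X_1,X_2)$ & $s_3s_4s_5$\\
$X_1=X_4+X_5$ & $X_1<X_2,\ X_4<X_3$ & $s_1s_4s_5$\\
$X_2=X_3+X_5$ & $X_2<X_1,\ X_3<X_4$ & $s_2s_3s_5$\\
\hline
\end{tabular}
\end{center}
For example, the first row is
\[
\frac{s_1s_2}{\ell_1}\left[1-\frac{\ell_3}{\ell_1+\ell_3}\,\frac{\ell_2}{\ell_1+\ell_2}\right],
\]
and the third is $\int\! dX_4\,dX_5\;s_4e^{-\ell_2X_4}\,s_5e^{-\ell_3X_5}\,s_1e^{-\ell_1(X_4+X_5)}$. The rows add up to
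\begin{equation}
D_{\rm II}=\frac{s_1s_2}{\ell_1+\ell_3}+\frac{s_5Q}{(\ell_1+\ell_2)(\ell_1+\ell_3)} .
\end{equation}

\textit{Case III: only $\{3,4,5\}$ is frustrated.} By mirror symmetry,
\begin{equation}
D_{\rm III}=\frac{s_3s_4}{\ell_2+\ell_3}+\frac{s_5Q}{(\ell_1+\ell_2)(\ell_2+\ell_3)} .
\end{equation}

\textit{Case IV: both triangles are frustrated.} The competing sets are $\{5\},\{1,3\},\{2,4\}$ for one sign and $\{1,4\},\{2,3\}$ for the other. The ties are as follows, and $D_{\rm IV}$ is the sum of their contributions:
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
tie & conditions & contribution $\times(\ell_1+\ell_3)(\ell_2+\ell_3)$\\
\hline
$X_1=X_2$ & $X_1+\min(X_3,X_4)<X_5$ & $s_1s_2\ell_2$\\
$X_3=X_4$ & $X_3+\min(X_1,X_2)<X_5$ & $s_3s_4\ell_1$\\
$X_5=X_1+X_4$ & $X_1<X_2,\ X_4<X_3$ & $s_1s_4s_5$\\
$X_5=X_2+X_3$ & $X_2<X_1,\ X_3<X_4$ & $s_2s_3s_5$\\
\hline
\end{tabular}
\end{center}

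We add the four cases over the denominator $(\ell_1+\ell_3)(\ell_2+\ell_3)=U+\ell_3^2$ and obtain
\begin{equation}
\rho=\frac{V+\ell_3^2\,Q/(\ell_1+\ell_2)}{U+\ell_3^2},\qquad V=s_1s_2\ell_2+s_3s_4\ell_1+s_5Q .
\end{equation}
Kirchhoff's formula for the same bridge is $R=V/U$. The identity $QU-(\ell_1+\ell_2)V=(s_1s_4-s_2s_3)^2$ then gives
\begin{equation}
\rho-R=\frac{\ell_3^2\,(s_1s_4-s_2s_3)^2}{U\,\Pi}.
\end{equation}
With $s_1=\alpha\ell_1$ and $s_3=\alpha'\ell_2$, we have $s_1s_4-s_2s_3=\ell_1\ell_2(\alpha-\alpha')$. This is Eq.~(\ref{eq:theta}) for the bridge.

In the nested diagram, the two lines on either side of the inner loop are in series and can be merged into one. The network then becomes the bridge with $s_3=0$, in which the direct line between the terminals has $s_1=|\alpha-\alpha'|\ell_1$. This gives Eq.~(\ref{eq:theta}) again.

As a check, three parallel bonds of unit rate have $\rho=\frac1\pi\int_{-\infty}^\infty(1+\kappa^2)^{-3}d\kappa=\frac38$ by Fourier transformation. Eq.~(\ref{eq:theta}) with $|\alpha-\alpha'|=1$ gives $\frac13+\frac1{24}=\frac38$.

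\section*{Appendix B: The Two-Loop Integral}

In the bridge, $d^5s=\ell_1\ell_2\,d^3\ell\,d\alpha\,d\alpha'$ with $\alpha,\alpha'\in[0,1]$, and $(\alpha-\alpha')^2$ integrates to $\frac16$. In the nested diagram, $d^5s=\ell_1^2\,d^3\ell\,d\alpha\,d\alpha'$ with $0\le\alpha\le\alpha'\le1$, and it integrates to $\frac1{12}$. The rest of the integrand is symmetric in the $\ell_i$. We may therefore replace $\frac16\ell_1\ell_2+\frac1{12}\ell_1^2$ by its average over permutations, $\frac1{36}(\ell_1+\ell_2+\ell_3)^2$, so that
\begin{equation}
36\,I=\int d^3\ell\;\delta\Big(1-\sum_i\ell_i\Big)\frac{(\ell_1+\ell_2+\ell_3)^2(\ell_1\ell_2\ell_3)^2}{U^4\,\Pi}.
\end{equation}
The fraction is homogeneous of degree $-3$, so the integral does not depend on how the overall scale is fixed. We substitute $\ell_i=1/z_i$ and fix $z_1+z_2+z_3=1$. With $e=z_1z_2+z_1z_3+z_2z_3$,
\begin{equation}
36\,I=\int dz_1dz_2\;\frac{e^2}{(1-z_1)(1-z_2)(1-z_3)}=\frac32\int dz_1dz_2\;\frac{e^2}{(1-z_1)(1-z_2)} .
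\end{equation}
The second step uses $\sum_i(1-z_i)=2$ and symmetry. Since $(1-z_1)(1-z_2)=e+z_3^2$, the last integrand is bounded and equals
\[
e-z_3^2+\frac{z_3^4}{(1-z_1)(1-z_2)} .
\]
The first two terms integrate over the simplex to $\frac18-\frac1{12}=\frac1{24}$. In the third, integrating over $z_1$ at fixed $z_3=z$ leaves
\begin{equation}
2\int_0^1\frac{z^4\ln(1/z)}{1+z}\,dz=2\sum_{m\ge5}\frac{(-1)^{m+1}}{m^2}=\frac{\pi^2}{6}-\frac{115}{72}.
\end{equation}
Altogether,
\begin{equation}
36\,I=\frac32\left(\frac1{24}+\frac{\pi^2}6-\frac{115}{72}\right)=\frac{\pi^2}{4}-\frac73 ,
\end{equation}
which is Eq.~(\ref{eq:I}).

\end{document}
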